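# Optimal detection thresholds for testing independence with unknown marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detection thresholds are known for Chatterjee's correlation and for several other rank tests of independence. We study the threshold of the best possible test against a given copula when the marginals are unknown. (a) We introduce an explicit index of the copula, built from the two-point correlations of a random contingency table, and prove that it determines the optimal sample size up to logarithmic factors. The copula density need only be bounded and have little structure below the spacing of the sample. This covers every bounded alternative within $O(n^{-1/4})$ of independence in $L^4$, and every bounded checkerboard copula with at most $n$ cells per side. A scan of quadratic rank statistics attains the threshold. (b) Under the partite planted clique conjecture, polynomial-time rank tests can need polynomially more observations, even when the alternative copula is completely known. The main tool is a two-parameter inequality of John–Nirenberg type for tables indexed by two random walks.

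## 1. Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. with continuous, unknown marginals and copula density $c$. Independence is the hypothesis $c\equiv1$. Chatterjee's coefficient [11] gives a consistent test of it. Auddy, Deb and Nandy [2] showed, under regularity conditions, that the power of this test is governed by $\sqrt n\,\xi$, where $\xi$ is the Dette–Siburg–Stoimenov measure. Since $\xi\le3\|c-1\|_2^2$, the test misses departures of size $o(n^{-1/4})$.

If the marginals were known, a bounded alternative would be detectable as soon as $\|c-1\|_2\gg n^{-1/2}$. Classical rank tests match this rate along any fixed direction. In general, however, it is the wrong benchmark. A rank locates an observation in the unit interval only to within about $n^{-1/2}$, and the errors of nearby ranks are strongly correlated. Fine features of $c$ are therefore partly lost and partly recoverable. This leads to the question of this paper:

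*Given an alternative $c$, how many observations does the best test need, and what does that test look like?*

### 1.1. Problem setup and summary of main contributions

Let $\delta_m(c)$ be the total variation distance between the laws of the ranks of $m$ observations under $c$ and under independence. Put
$$N(c)=\min\{m:\delta_m(c)\ge1/2\}.$$
Restricting to ranks loses nothing when the marginals are unknown (Proposition 2.1).

*The optimal sample size.* We define an index $\Lambda_n(c)$ and show that $N(c)$ is, up to logarithmic factors, the first $n$ for which $\Lambda_n(c)>1$ (Theorem 2.1 and Corollary 2.1). In words, dependence is detectable when, for some $k$, there are $k$ intervals of one variable and $k$ disjoint strips of the other such that a quadratic statistic has signal-to-noise ratio one on each strip.

*The form of an optimal test.* Like the coefficients of Kendall and Chatterjee, our statistics are sums over pairs of points. Scanning such statistics over unknown quantiles of the marginals is always enough.

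*A computational barrier.* The scan takes time exponential in $k$. Theorem 4.1 gives a reduction from planted clique which indicates that no polynomial-time rank test can replace it.

### 1.2. Comparison with existing literature

Hoeffding [17] expressed the most powerful rank test as an expectation over order statistics. The classical theory [16] evaluates it along a fixed direction. The local power of Chatterjee's test is studied in [2, 9, 24], and that of improved versions in [3, 8, 20]. In particular, Cai, Guo and Zhu [8] obtain the boundary $(nd_n)^{-1/4}$ for regular comparison graphs of degree $d_n$. These results concern particular statistics.

The minimax results of [4, 18] concern all tests, but describe the hardest member of a smoothness class. Arias-Castro, Huang and Verzelen [1] found sparse mixtures that are detectable with known marginals but for which they knew no powerful rank test. We are not aware of an earlier characterization of the optimal sample size for individual alternatives in a nonparametric class.

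Our lower bound starts from the second moment method. It borrows decoupling from [12], a coupling from Marton [21], and an entropy argument for permanents from Radhakrishnan [23]. The matrix norms in Appendix C are those of Latała's theorem on Rademacher chaos [19]. The passage from single rectangles to families of rectangles has a precedent in the theory of product BMO [10].

### 1.3. Organization

Section 2 states the main theorem, Section 3 applies it, and Section 4 treats computation. Appendices A and B prove these results. Appendix C proves the two-parameter inequality, and Appendix D proves the lemmas.

## 2. Critical detection boundary for independence testing

Throughout, $h=c-1$, $n\ge3$ and $L=\log n$.

**Assumption 1.** There is $\kappa\ge1$ such that $|h|\le\kappa$.

The letter $C$ denotes constants that depend only on $\kappa$ and may change from line to line. The norm of a matrix is its Hilbert–Schmidt norm.

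**Definition 2.1 (Frames and residual tables).** A *frame* $\mathcal I$ is a finite nonempty collection of closed subintervals of $[0,1]$ with disjoint interiors. Cut each $I\in\mathcal I$ at the points of an independent Poisson process of rate $n$. Call the resulting bins $I_1,I_2,\dots$ from left to right, with $I_i$ empty after the last bin. Do the same, independently, for a frame $\mathcal J$. The *residual table* $\theta$ and its *strength* $\Gamma_n$ are
$$\theta_{(I,i),(J,j)}=n^{3/2}\int_{I_i\times J_j}h,\qquad \Gamma_n(\mathcal I,\mathcal J)=\|\mathbb E\,\theta\otimes\theta\|.$$
A single interval is regarded as a frame.

Thus $\Gamma_n^2$ is an explicit quartic form in $h$. It is the sum of the squares of the numbers
$$n^3\int h(u,v)\,h(u',v')\;\mathbb P(u\in I_i,\,u'\in I'_{i'})\;\mathbb P(v\in J_j,\,v'\in J'_{j'})\;du\,dv\,du'\,dv',$$
and each probability here is a product of two Poisson weights.

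**Definition 2.2 (Strip index).** Let
$$\Lambda_n(c)=\max\Big\{\sup_{\#\mathcal I\le\#\mathcal J}\ \min_{J\in\mathcal J}\Gamma_n(\mathcal I,J),\ \ \sup_{\#\mathcal J\le\#\mathcal I}\ \min_{I\in\mathcal I}\Gamma_n(I,\mathcal J)\Big\},$$
where the suprema run over pairs of frames. Put $n_*(c)=\min\{n\ge4:\Lambda_n(c)>1\}$.

Informally, $\Gamma_n(\mathcal I,J)$ is the signal-to-noise ratio of a quadratic statistic on the strip $\mathcal I\times J$, for a statistician who is told where the endpoints fall among the ranks. The constraint $\#\mathcal I\le\#\mathcal J$ says that there must be enough strips to pay for guessing those endpoints.

**Definition 2.3 (Resolution error).** Let
$$\omega_n(c)=\sqrt n\,\inf_{\bar h}\|h-\bar h\|_4^2,$$
where $\bar h$ runs over functions that are constant on the cells of some rectangular grid whose sides all have length at least $1/n$.

We have $\omega_n(c)=O(1)$ in each of the following cases:

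- $\|c-1\|_4=O(n^{-1/4})$, with no smoothness at all;
- $c$ is constant on the cells of the regular $K\times K$ grid for some $K\le n$;
- $c$ lies in a fixed Hölder ball of exponent $1/4$.

**Theorem 2.1.** *Under Assumption 1, the following hold for every $n\ge3$.*

*(i) For every $m\ge1$,*
$$\delta_m(c)^2\le\frac mn\,L^C\,\big(1+\Lambda_n(c)+\omega_n(c)\big).$$

*(ii) If $\Lambda_n(c)>1$, there is a randomized rank test, based on at most $nL^C$ observations, whose two error probabilities are at most $1/n$.*

**Corollary 2.1.** *Suppose Assumption 1 holds.*

*(i) If $c\not\equiv1$, then $n_*=n_*(c)$ is finite and*
$$\frac{n_*}{(\log n_*)^C\,(1+\omega_{n_*-1}(c))}\le N(c)\le n_*(\log n_*)^C.$$

*(ii) If $\omega_n(c_n)=O(1)$, then*
$$\lim_{n\to\infty}\delta_n(c_n)=\begin{cases}1&\text{if }n_*(c_n)\le nL^{-C},\\0&\text{if }n_*(c_n)\ge nL^{C}.\end{cases}$$

The lower bounds apply to all tests, by a Ramsey argument of the kind used in [22].

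**Proposition 2.1.** *For every test based on $m$ observations and every $\epsilon>0$, there are marginal densities under which its power against $c$ exceeds its size by at most $\delta_m(c)+\epsilon$.*

**Remark 2.1.** We have not optimized the powers of the logarithm. The test in Theorem 2.1(ii) depends on $c$, as the Neyman–Pearson test does. Singular copulas and unbounded densities are not covered. When $\omega_n$ is a power of $n$, both bounds remain valid but need not match.

## 3. Applications

### 3.1. Mixture model

In the mixture model $c=(1-r)+rg$ of [2], homogeneity gives $\Lambda_n(c)=r^2\Lambda_n(g)$. This holds even if the copula density $g$ changes with $n$.

For fixed bounded $g\not\equiv1$, we have $\Lambda_n(g)\asymp n$ (see Appendix A.2). The criterion then returns the classical scale $r\approx n^{-1/2}$.

### 3.2. Oscillating alternatives

Oscillating dependence is where Chatterjee's test performs best in simulations [11]. Fix $\alpha,\beta\in(0,1)$ and $\gamma>0$, and let
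$$c_n(u,v)=1+n^{-\gamma}\cos(2\pi au)\cos(2\pi bv),\qquad a=\lceil n^\alpha\rceil,\quad b=\lceil n^\beta\rceil.$$

**Corollary 3.1.** *Put $\gamma_*=1-\frac12\big(\max\{\alpha,\frac12\}+\max\{\beta,\frac12\}\big)$. Then $\delta_n(c_n)\to1$ if $\gamma<\gamma_*$, and $\delta_n(c_n)\to0$ if $\gamma>\gamma_*$.*

With known marginals, the critical exponent is $1/2$ at all frequencies. With unknown marginals, every exponent in $(0,1/2]$ occurs. For example, when $\alpha=\beta=3/4$, no test improves on the exponent $1/4$.

## 4. A computational barrier for optimal rank tests

In the *partite planted clique problem*, the $\nu$ vertices of a graph are divided into $k$ equal parts. One must distinguish $G(\nu,1/2)$ from the same graph with a clique planted on one uniformly chosen vertex from each part. Brennan and Bresler [5] conjecture that no polynomial-time algorithm does so when $k=o(\sqrt\nu)$.

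**Theorem 4.1.** *There are explicit copula densities $c_n(u,v)=1+n^{-1/4}f_n(u)f_n(v)$, with $|f_n|\le1$, such that the following hold.*

*(i) Some rank test based on at most $n^{1-1/500}$ observations has both error probabilities tending to zero.*

*(ii) Under the partite planted clique conjecture, no polynomial-time rank test based on $n$ observations has this property.*

These are copulas of Farlie's type [13]. With known marginals, the optimal test is a sum of $n$ log-likelihood ratios. The hardness comes entirely from the two unknown marginals.

## Appendix A. Proofs of main results

Write $x^{\otimes2}=x\otimes x$, and write $\preceq$ for the semidefinite order. We use two elementary facts.

**(F1)** For independent random vectors $x,y$ and even $p$,
$$\mathbb E\langle x,y\rangle^p=\langle\mathbb Ex^{\otimes p},\mathbb Ey^{\otimes p}\rangle\le\|\mathbb Ex^{\otimes p}\|\,\|\mathbb Ey^{\otimes p}\|.$$

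**(F2)** The norm is monotone on positive semidefinite matrices, and $(x+y)^{\otimes2}\preceq2x^{\otimes2}+2y^{\otimes2}$. The quantity $\|\mathbb Ex^{\otimes2}\|$ does not increase if we pass to a subvector, multiply $x$ by an indicator, or apply one orthogonal projection of $L^2(\mathbb P)$ to every coordinate. Also, $\|\mathbb Ex\|^2\le\|\mathbb Ex^{\otimes2}\|\le\mathbb E\|x\|^2$.

### A.1. Proofs from Section 2

#### A.1.1. Proof of Theorem 2.1(i)

We may assume that $n$ is large. Define $\Gamma_n^\circ$ like $\Gamma_n$, but from the *point table* $n^{-1/2}h(U_{I,i},V_{J,j})$. Here $U_{I,i}$ and $V_{J,j}$ are the $i$th Poisson point of $I$ and the $j$th of $J$. The entry is zero if either point does not exist.

**Lemma A.1.** *We have*
$$\Gamma_n^\circ(\mathcal I,J)\le C\big(\Gamma_n(\mathcal I,J)+\omega_n+1+|J|\sqrt{\#\mathcal I}\big),$$
*and likewise with the axes exchanged.*

In any frame, fewer than $\#\mathcal I$ intervals have $\Gamma_n(\mathcal I,J)>\Lambda_n$, and fewer than $\#\mathcal I$ have $|J|\sqrt{\#\mathcal I}>1$. So the following condition holds with $t=C(1+\Lambda_n+\omega_n)$.

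**(H$_t$)** For all frames $\mathcal I,\mathcal J$, at most $2\#\mathcal I$ intervals $J\in\mathcal J$ have $\Gamma_n^\circ(\mathcal I,J)>t$. The same holds with the axes exchanged.

It therefore suffices to prove that, for $t\ge1$,
$$(\mathrm H_t)\quad\Longrightarrow\quad\delta_m(c)^2\le mtL^C/n.\tag{A.1}$$

Extend $h$ by zero outside the unit square, and choose $P$ with $n\le2^P<2n$. Let $U,V,U',V'$ be independent Poisson processes of rate $n$ on $[0,\infty)$, and put
$$Q=\frac1n\sum_{i,j\le2^P}h(U_i,V_j)\,h(U'_i,V'_j).$$

**Theorem A.1.** *Suppose (H$_t$) holds with $t\ge1$. There is an event $\mathcal E$, determined by $(U,V)$, with $\mathbb P(\mathcal E^c)\le Cn^{-10}$, such that*
$$\mathbb E\big[\exp\{|Q|/(tL^C)\};\ \mathcal E\cap\mathcal E'\big]\le2,$$
*where $\mathcal E'$ is the same event for $(U',V')$.*

**Lemma A.2.** *Let $(A_{ij})$ be an $n\times n$ matrix with entries in $[1/2,2]$ and row means $\bar A_i$. For a uniform permutation $\pi$,*
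$$\mathbb E\prod_iA_{i\pi(i)}\le\binom{n+4}4\prod_i\bar A_i.$$

Consider an auxiliary experiment. Draw $n$ uniform points in the square. Mark each one with probability $\tau$ under the null, and with probability $\tau c(\text{point})$ under the alternative. Observe only the marks $e_i\in\{0,1\}$, listed by first coordinate, and the permutation $\pi$ that links the two coordinate orders.

The permutation is uniform and independent of the order statistics. The order statistics have the law of $(U,V)$ conditioned on each process having $n$ points in $[0,1]$, an event of probability at least $1/(Cn)$. Given $(U,V)$, the likelihood ratio is
$$\prod_i\Big(1+\frac{e_i-\tau}{1-\tau}\,h(U_i,V_{\pi(i)})\Big).$$
Put $\tau'=\tau/(1-\tau)$. Under the null, the product of two such ratios has expectation
$$\mathbb E_\pi\prod_i\big(1+\tau'h(U_i,V_{\pi(i)})h(U_i',V'_{\pi(i)})\big)\le\binom{n+4}4e^{\tau'Q},$$
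by Lemma A.2, provided $\tau'\kappa^2\le1/2$.

Take $\tau=1/(tL^C)$ with $C$ large. By Theorem A.1, the alternative conditioned on $\mathcal E$ has a likelihood ratio with second moment at most $Cn^6$. Its Kullback–Leibler divergence from the null is therefore at most $CL$. By convexity, $\mathcal E^c$ adds at most $Cn^{-9}\cdot n\log(1+\kappa)$. So the auxiliary experiment has divergence at most $CL$.

Let $\mathsf K_m$ be the divergence for the ranks of $m$ observations. Data processing shows that $\mathsf K_m$ is nondecreasing and that $\mathsf K_{jm}\ge j\mathsf K_m$. The marked points form a sample of size $\mathrm{Bin}(n,\tau)$, drawn from $c$ or from the uniform law, and their relative ranks are observed. Hence, for $m\le n\tau/8$,
$$CL\ge\tfrac12\lfloor n\tau/(2m)\rfloor\,\mathsf K_m.$$
Pinsker's inequality gives (A.1). For larger $m$, (A.1) is trivial. ∎

#### A.1.2. Proof of Theorem 2.1(ii)

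*Choice of frames.* The strength is continuous in the endpoints and vanishes when a side degenerates. We distinguish two cases.

- If some rectangle has $\Gamma_n(I,J)\ge1$, choose such a rectangle with $|I|+|J|$ minimal, and take $\mathcal I=\{I\}$, $\mathcal J=\{J\}$.
- Otherwise take frames that witness $\Lambda_n>1$, exchanging the axes if necessary. Replace each $J$ by a shortest subinterval with $\Gamma_n(\mathcal I,J)\ge1$.

In both cases $\#\mathcal I\le\#\mathcal J=:k$ and
$$\Gamma_n(\mathcal I,J)=1,\quad\Gamma_n(\mathcal I,J')\le1,\quad\Gamma_n(I',J')\le1\tag{A.2}$$
for all $I'\subset I\in\mathcal I$ and $J'\subset J\in\mathcal J$.

Let $\theta_J$ be the residual table of $(\mathcal I,J)$, and put $M_J=\mathbb E\theta_J^{\otimes2}$. Since $1\le\mathbb E\|\theta_J\|^2\le Cn|J|$, we have $k\le Cn$. Let $\zeta$ be $n$ times the length of the longest bin. The expected number of bins is at most $Cn$, so $\mathbb P(\zeta>x)\le Cne^{-x}$.

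**Lemma A.3.** *Under (A.2), $\|\mathbb E\theta_J^{\otimes4}\|\le L^C$.*

*One round.* Suppose for now that we know which intervals each observation falls in, on the copula scale. Create the bins from the $X$-values of $\mathrm{Poi}(n)$ observations and the $Y$-values of another $\mathrm{Poi}(n)$ observations.

Next take $\mathrm{Poi}(2n)$ fresh pairs $(X,Y),(X',Y')$, each with an independent fair sign. Record the point $(X,Y)$ if the sign is $+1$, and $(X,Y')$ if it is $-1$. Let $Z_J$ be $\sqrt n$ times the table of signed cell counts in $\mathcal I\times J$. Form $Z_J'$ from a second batch of pairs, with the same bins, and set
$$T_J=\langle Z_J,M_JZ_J'\rangle.$$

Under $c$, given the bins, the entries of $Z_J$ are independent. They have means $\theta_J$ and variances at most $(\kappa+2)\zeta^2$. Put $\Phi=\langle\theta_J,M_J\theta_J\rangle$. Since $M_J\succeq0$ and $\|M_J\|=1$,
$$\mathbb E\Phi=1,\qquad\|M_J\theta_J\|^2\le\Phi,\qquad\mathbb E\Phi^2\le\|\mathbb E\theta_J^{\otimes4}\|.$$
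It follows that
$$\mathbb ET_J=1,\qquad\mathbb ET_J^2\le\mathbb E\big(\Phi+(\kappa+2)\zeta^2\big)^2\le K/2$$
for some $K=L^C$. Let $\bar T_J$ be $T_J$ clipped to $[-K,K]$. Then $\mathbb E\bar T_J\ge1/2$.

*The test.* Run $R$ rounds on disjoint parts of a sample of size $20nR$. Accept if the sample runs out, which has probability at most $e^{-nR}$. Let $W$ be the sum of the $\bar T_J$ over all strips and rounds.

To compute $W$ from the ranks, we need only the positions of the endpoints among the ranks of the whole sample. There are at most $(20nR+1)^{4k}$ guesses for these positions. Reject if some guess gives $W\ge kR/4$.

Under $c$, use the true endpoints. The rounds are independent, so Hoeffding's inequality gives $\mathbb P(W<kR/4)\le e^{-R/(32K^2)}$.

Under independence, fix a guess. Exchange $Y$ and $Y'$ in every pair with sign $-1$, and condition on the resulting sample. The signs are still independent and fair. The $kR$ terms of $W$ are symmetric and depend on disjoint sets of signs. Hence $\mathbb P(W\ge kR/4)\le e^{-kR/(32K^2)}$.

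Take $R=\lceil L^C\rceil$ with $C$ large. A union bound over the guesses finishes the proof. ∎

#### A.1.3. Proof of Corollary 2.1

If $n_*=\infty$, then Theorem 2.1(i) and $\omega_n\le\kappa^2\sqrt n$ give $\delta_m=0$ for every $m$. The empirical copula is consistent, so $c\equiv1$. The bounds in (i) follow by applying the theorem at $n_*-1$ and at $n_*$. The lower bound is trivial if $n_*=4$.

For the first case of (ii), repeat the test on disjoint subsamples, whose number tends to infinity, and take a majority vote. For the second, apply Theorem 2.1(i) at $n'=\lfloor nL^C\rfloor-1$ with $C$ large, and use $\omega_{n'}\le\sqrt{n'/n}\,\omega_n$. ∎

#### A.1.4. Proof of Proposition 2.1

Take two $m$-element sets of integers and a pair of rank vectors. These assign each $X_i$ and each $Y_i$ to a unit interval $[s,s+1)$. Average the test over uniform positions in those intervals. Colour each pair of sets by the list of these averages, rounded to precision $\epsilon/4$.

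By the product Ramsey theorem [15], for every $D$ there are two $D$-element sets all of whose pairs of $m$-subsets have the same colour. Let the marginals be uniform on the corresponding unions of unit intervals.

As $D\to\infty$, the average of $c$ over the $D\times D$ grid tends to $c$ in $L^1$. The probability that two observations share an interval tends to zero. So, under either hypothesis, the rejection probability is within $\epsilon/4+o(1)$ of that of a single rank test. ∎

### A.2. Proofs from Section 3

*Mixture model.* Identity (D.1) below, used on both axes, gives $\mathbb E\|\theta\|^2\le16n\|h\|_2^2$. It also shows that the residual table and the point table have the same mean. For $\mathcal I=\mathcal J=[0,1]$ and continuous $h$, the law of large numbers then gives $\|\mathbb E\theta\|^2\sim n\|h\|_2^2$. The first bound extends this to all $h\in L^2$. By (F2), $\Lambda_n(g)\asymp n$.

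*Proof of Corollary 3.1.* We work at a Poisson rate $s$. Put $\ell_a=\min\{s,s^2/a^2\}$ and $f(u)=\cos(2\pi au)$. Both strengths factorize as
$$n^{-2\gamma}s^{-1}\,G_a(\mathcal I)\,G_b(\mathcal J).$$
Here $G_a$ is the norm of the second moment of the vector $(f(U_{I,i}))$ for the point table, and of $(s\int_{I_i}f)$ for the residual table.

Let $\gamma>\gamma_*$. Take $s=\lceil n^{1+\epsilon}\rceil$ and use the point table. The integral of $f$ over any interval is at most $1/a$ in absolute value. The sum of $d$ gaps has a unimodal density bounded by $Cs/\sqrt d$. Integration by parts gives
$$\big|\mathbb E[f(U_{I,i+d})\mid U_{I,i}]\big|\le\min\big\{Cs/(a\sqrt d),\ \mathbb P(\mathrm{Poi}(s)\ge d)\big\}.$$
The squares of these bounds sum over $d$ to at most $CL\ell_a$. On one interval $I$, the mean vector therefore has squared norm at most $\min\{CL\ell_a,s|I|\}$. The second moment has squared norm at most $CL\ell_as|I|$.

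Different intervals are independent. With $k=\#\mathcal I$, we obtain
$$G_a(\mathcal I)\le CL\sqrt{k\ell_as},\qquad G_b(J)\le CL\sqrt{\ell_bs|J|}.$$
Hence $\Gamma_s^\circ(\mathcal I,J)\le CL^2n^{-2\gamma}\sqrt{\ell_a\ell_b}\,\sqrt{k|J|}$. For small $\epsilon$ this is $o(1)\sqrt{k|J|}$. So (H$_1$) holds at rate $s$, and (A.1) gives $\delta_n\to0$.

Now let $\gamma<\gamma_*$. Take $s=\lfloor n^{1-\epsilon}\rfloor$, $\mathcal I=\mathcal J=[0,1]$, and the residual table. Divide the first $s/2$ bins into blocks of $m=\lfloor\ell_an^{-\epsilon}\rfloor$ bins. For small $\epsilon$ we have $a\sqrt m/s\to0$ and $am/s\to\infty$.

Within a block that starts at $U_i$, it follows that $\max_{j\le m}|U_{i+j}-U_i-j/s|=o(1/a)$ with probability tending to one. On that event,
$$\Big|\sum_{j\le m}e^{-2\pi\mathrm iaj/s}\;s\int_{I_{i+j}}f\Big|=\big(\tfrac12+o(1)\big)m.$$
Each diagonal block of the second moment thus has norm at least $m/5$, so $G_a\gtrsim\sqrt{sm}$. Hence $\Lambda_s\gtrsim n^{-2\gamma-\epsilon}\sqrt{\ell_a\ell_b}\to\infty$ for small $\epsilon$. Theorem 2.1(ii) applies. ∎

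## Appendix B. Proofs from Section 4

Put $k=\lfloor n^{1/100}\rfloor$, $r=n^{-1/4}$ and $w=n^{-11/20}$. Let $d$ be the least multiple of $k^2w$ that is at least $k^{7/4}n^{-1/4}$.

For $0\le a<k$, let $W_a$ be the interval of length $d$ that starts at $(a+\frac12)/k$. Cut $W_a$ into pieces of length $w$, numbered from zero. For $0\le s<k^2$, let $T_{a,s}$ be the union of the pieces whose number is $s$ modulo $k^2$. Define
$$T=\bigcup_aT_{a,0},\qquad\rho=|T|=d/k,\qquad f_n=\mathbf 1_T-\rho.$$

*Part (i).* Work at rate $m=\lceil nk^{-1/4}\rceil$, with $\mathcal I=\mathcal J=\{W_a\}$. For $i\le md$, the $i$th Poisson point after the left end of $W_a$ has standard deviation at most $\sqrt{d/m}=o(w)$.

Since $mw\to\infty$, about $md/(3k^2)$ of these points have their mean in the middle third of a piece of $T$. For each of them, the expected value of $f_n$ is at least $1/2$. By (F2) and (D.1),
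$$\Gamma_m(\mathcal I,J)\ge\|\mathbb E\theta\|^2\gtrsim\frac{kr^2}m\Big(\frac{md}{k^2}\Big)^2\gtrsim k^{1/4}.$$
Theorem 2.1(ii) applies, and $mL^C\le n^{1-1/500}$ for large $n$.

*Part (ii).* For $\mathbf s,\mathbf t\in\{0,\dots,k^2-1\}^k$, put $T_{\mathbf s}=\bigcup_aT_{a,s_a}$ and
$$c_{\mathbf s,\mathbf t}(u,v)=1+r(\mathbf 1_{T_{\mathbf s}}(u)-\rho)(\mathbf 1_{T_{\mathbf t}}(v)-\rho).$$
There is an increasing piecewise linear bijection of $[0,1]$ that translates each $W_a+s_aw$ onto $W_a$ and has slope $1+O(k^3w)$ elsewhere. Applying such maps to both coordinates preserves ranks. It turns $c_{\mathbf s,\mathbf t}$ into a density of the form $c_n(1+O(k^3w))$. By the Hellinger bound, the ranks of $n$ observations from $c_{\mathbf s,\mathbf t}$ and from $c_n$ are within $O(\sqrt n\,k^3w)=o(1)$ in total variation.

Take a partite planted clique instance with $2k$ parts of size $k^2$. This lies in the conjectured hard range. Keep the edge indicators between the first $k$ parts and the last $k$ parts. Match them with the sets $T_{a,s}\times T_{b,t}$.

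We turn each indicator into a count by a rejection kernel, as in [6]. Let $\lambda=2n(d/k^2)^2$, $P_0=\mathrm{Poi}(\lambda)$ and $P_1=\mathrm{Poi}(\lambda(1+r))$. For an edge, draw the count from $P_1$. For a non-edge, draw it from the normalization of $(2P_0-P_1)_+$.

Since $\lambda r^2\sim2k^{-1/2}$, Bernstein's inequality gives $P_1(dP_1/dP_0>2)\le e^{-\Omega(\sqrt k)}$. A fair indicator therefore produces $P_0$ up to an error that is negligible even when summed over all $k^6$ indicators. Place the drawn number of uniform points in each set. Fill the rest of the square with a Poisson process of rate $2n$.

Up to $o(1)$ in total variation, the result is a Poisson process. Its intensity is $2n$ if there is no clique. It is $2n(1+r\mathbf 1_{T_{\mathbf s}\times T_{\mathbf t}})$ if the clique is $(\mathbf s,\mathbf t)$. The latter process is within $o(1)$ of the one with intensity $2nc_{\mathbf s,\mathbf t}$, because their squared Hellinger distance is $O(nr^2\rho^3)=o(1)$.

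Give the test the ranks of $n$ randomly chosen points. The construction takes polynomial time and preserves both error probabilities up to $o(1)$. ∎

## Appendix C. Proof of Theorem A.1

Put $\ell=\lceil30L\rceil$. Replace each Poisson process by the *walk* obtained by truncating its gaps at $\ell/n$. A walk is *regular at time $i$* if no interval of length $1/n$ contains more than $\ell$ of its points up to that time.

Let $\mathcal E$ be the event that, up to time $2^P$, no gap of $U$ or $V$ is truncated and both walks are regular. Then $\mathbb P(\mathcal E^c)\le Cn(e^{-\ell}+1/\ell!)\le Cn^{-10}$.

A *run* $(v,m)$ consists of the first $m$ points of a walk after its starting value $v$, where $m\le2^P$ is a power of two. Its *shadow* is the interval $[v,v+m\ell/n]$. A family of runs is *thin* if its lengths sum to at most $2^P$ and no point lies in more than $2\ell^2$ shadows.

Cut a walk into dyadic blocks of one common length, and keep those that start at a regular time. Their starting values and lengths form a thin family.

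For families $\mathcal F,\mathcal G$ of independent runs, let $\Gamma^*(\mathcal F,\mathcal G)$ be the norm of the second moment of the table $n^{-1/2}h(\cdot,\cdot)$ evaluated along them.

**Lemma C.1.** *Under (H$_t$), thin families satisfy*
$$\sum_{G\in\mathcal G}\Gamma^*(\mathcal F,G)\le K(\#\mathcal F+\#\mathcal G),\qquad K=tL^C,$$
*and likewise with the axes exchanged.*

**Lemma C.2.** *Let $f_1,\dots,f_{2^s}\in[0,1]$ be adapted to a filtration. Call a dyadic interval $G$ of indices* heavy *if $\sum_{b\in G}f_b$ has conditional expectation greater than $1$, given the past before $G$. Let $H$ be the number of heavy intervals. For $y>0$, with probability at least $1-(s+1)e^{-y}$,*
$$\sum_bf_b\le e\,\big(1+H+2(s+1)^2y\big).$$

### Step 1: Decomposition by scales

In this appendix, $\theta_{ij}=n^{-1/2}h(U_i,V_j)$. For $0\le p\le P$, divide the rows into blocks of length $2^p$. Let $E_p$ replace each row by its conditional expectation, given $V$ and the value of $U$ just before its block.

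Put $E_{-1}=\mathrm{id}$, $E_{P+1}=0$ and $D_p=E_{p-1}-E_p$. Define the same operators on columns. Then
$$\theta=\sum_{p,q=0}^{P+1}(D_p\otimes D_q)\theta.$$
The three kinds of level act as follows.

- At level $0$, the operator centres each row given the previous point.
- At level $1\le p\le P$, it vanishes on the first half of each block. On the second half, it gives the conditional mean from the block's midpoint minus the conditional mean from its start.
- At level $P+1$, there is one block, and the operator takes the mean.

Let $\theta^{pq}$ be $(D_p\otimes D_q)\theta$, with block $(a,b)$ set to zero unless both walks are regular at the starts of $a$ and $b$. On $\mathcal E$ we have $\theta=\sum_{p,q}\theta^{pq}$. Put $Q^{pq}=\langle\theta^{pq},\theta'^{pq}\rangle$.

By (F1), every cross term $\langle\theta^{pq},\theta'^{p'q'}\rangle$ has even moments bounded by the largest of those of the $Q^{pq}$. There are $O(L^4)$ such terms. It therefore suffices to prove, for fixed $p,q$, that
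$$\mathbb E\exp\{\pm Q^{pq}/(tL^C)\}\le C.\tag{C.1}$$

### Step 2: Decoupling

For $p\le P$ and fixed column walks, $Q^{pq}$ is a sum of martingale differences $d_a$ over the row blocks. The Cauchy–Schwarz inequality gives
$$\mathbb Ee^{\lambda\sum d_a}\le\Big(\mathbb E\prod_a\mathbb E[e^{2\lambda d_a}\mid\text{past}]\Big)^{1/2}=\big(\mathbb Ee^{2\lambda\sum\tilde d_a}\big)^{1/2}.$$
Here $\tilde d_a$ uses the same starting values and regularity indicators as $d_a$, but fresh gaps inside block $a$. Given the original walks, the $\tilde d_a$ are independent and centred. We may therefore insert fair signs at the price of doubling $\lambda$.

Repeat this for the columns. At level $P+1$, insert a single sign using $e^x\le2\cosh x$. For every real $\lambda$ we obtain
$$\mathbb Ee^{\lambda Q^{pq}}\le4\,\mathbb E\exp\Big\{16\lambda\sum_{a,b}\varepsilon_a\varepsilon_b'\langle\theta_{ab},\theta'_{ab}\rangle\Big\}.\tag{C.2}$$
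Here $\theta_{ab}$ is block $(a,b)$ of $\theta^{pq}$, computed with the fresh gaps.

The *row data* consist of the two row walks and their fresh gaps, revealed block by block. The *column data* are defined in the same way. A *group* is a dyadic union of consecutive blocks, and it determines a run in each of the two copies. We ignore blocks and groups at whose start either copy is irregular, since they contribute zero.

### Step 3: Three estimates

Fix the row data and a nonempty set $A$ of row blocks. For a column run $G$, form the table that applies $D_p$ on the blocks of $A$ and evaluates the columns along $G$. Let $\gamma(A,G)$ be the norm of its second moment over the run. Define $\gamma'$ from the second copy.

For $1\le p\le P$, apply (F2) and Lemma C.1 to the runs that begin at the starts and at the midpoints of the blocks in $A$. For $p=P+1$, use the single run $(0,2^P)$. For $p=0$, a run of length $m$ has $\gamma(A,G)\le4\kappa^2|A|m/n$. In every case, after enlarging $K=tL^C$,
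$$\sum_{G\in\mathcal G}\gamma(A,G)\le K(|A|+\#\mathcal G)\qquad\text{for thin }\mathcal G.\tag{C.3}$$

Treat the columns in the same way, using $\|\mathbb Ex\|^2\le\|\mathbb Ex^{\otimes2}\|$. After enlarging $K$ once more, this gives
$$\sum_{a\in A,\,b\in B}\|\theta_{ab}\|^2\le K(|A|+|B|)$$
for every set $B$ of column blocks. Put $z_{ab}=\langle\theta_{ab},\theta'_{ab}\rangle/(2K)$. Our first estimate holds surely:
$$|z_{ab}|\le1,\qquad\sum_{a\in A,\,b\in B}|z_{ab}|\le|A|+|B|\quad\text{for all }A,B.\tag{C.4}$$

Fix $x\ge1$. We claim that, with probability at least $1-Ce^{-x}$,
$$\sum_b\min\Big\{1,\Big(\sum_{a\in A}\sigma_az_{ab}\Big)^2\Big\}\le L^C(|A|+x)\quad\text{for all }A\text{ and all signs }\sigma_a,\tag{C.5}$$
the transposed statement also holds, and
$$\|z\|^2\le L^Cx.\tag{C.6}$$

*Proof of (C.5).* Condition on the row data, and fix $A$ and $\sigma$. Apply Lemma C.2 to the terms of (C.5).

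Consider a group $G$ and a block $b\in G$. By (F2), given the past before $G$, the second moment of $(\theta_{ab})_{a\in A}$ is bounded in norm by the corresponding diagonal block of the matrix defining $\gamma(A,G)$. By (F1) and Cauchy–Schwarz, the sum over $G$ has conditional expectation at most $\gamma(A,G)\gamma'(A,G)/(4K^2)$.

A heavy group must therefore have $\gamma>2K$ or $\gamma'>2K$. By (C.3), there are at most $2|A|$ heavy groups of each size. Take $y=x+CL|A|$. There are at most $(4n)^j$ choices of $(A,\sigma)$ with $|A|=j$, so a union bound gives (C.5).

*Proof of (C.6).* For a column group $G$, put
$$\varphi_{aG}=\mathbb E\Big[\sum_{b\in G}z_{ab}^2\ \Big|\ \text{row data, column data before }G\Big].$$
We first show that $\sum_a\varphi_{aG}$ is large for only a few groups $G$.

Condition on the column data. Fix a family $\mathcal G$ of $l=\lceil x\rceil$ column groups of equal size. Apply Lemma C.2 along the rows to
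$$f_a=\min\Big\{1,\sum_{G\in\mathcal G}\varphi_{aG}\Big\}.$$
As above, the sum over a row group $F$ has conditional expectation at most $\Gamma^*(F,\mathcal G)\,\Gamma^*(F',\mathcal G')/(4K^2)$, where primes refer to the second copy. By the transposed Lemma C.1, at most $2l$ row groups of each size are heavy.

Take $y=ClL$ and a union bound over $\mathcal G$. With probability at least $1-e^{-x}$, every such $\mathcal G$ satisfies $\sum_af_a\le Dl$, where $D=CL^3$.

On this event, put $A=\{a:f_a=1\}$, so that $|A|\le Dl$. Let
$$s_G=\sum_{a\notin A}\varphi_{aG},\qquad t_G=\sum_{a\in A}\varphi_{aG}.$$
Then $\sum_Gs_G\le Dl$. Also $t_G\le\gamma(A,G)\gamma'(A,G)/(4K^2)$, so (C.3) gives $\sum_G\sqrt{t_G}\le Dl$. Some $G\in\mathcal G$ therefore has $s_G+\sqrt{t_G}\le2D$, and hence $s_G+t_G\le4D^2$. Since $\mathcal G$ was arbitrary, fewer than $l$ column groups of each size have $\sum_a\varphi_{aG}>4D^2$.

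Now condition on the row data and apply Lemma C.2 along the columns. With probability at least $1-2e^{-x}$,
$$\sum_b\min\Big\{1,\frac1{4D^2}\sum_az_{ab}^2\Big\}\le L^Cx.$$
The same argument applies to the rows.

The rows and columns with squared norm at most $4D^2$ thus contribute at most $L^Cx$ to $\|z\|^2$. At most $L^Cx$ rows and columns remain, and (C.4) bounds the contribution of their intersection. This proves (C.6).

### Step 4: Conclusion

Work on the event of Step 3. We first show that all vectors $y,y'$ with entries in $[-1,1]$ satisfy
$$|y^\top zy'|\le L^C(\|y\|^2+\|y'\|^2+x).\tag{C.7}$$

Suppose that $y$ equals $\pm s$ on a set $A$, that $y'$ equals $\pm s'$ on a set $B$, and that both vanish elsewhere. By symmetry, assume $s\le s'\le1$. Put $g=zy'/s'$ and $\Xi=L^C(|B|+x)$. The transposed (C.5) says that $\sum_a\min\{1,g_a^2\}\le\Xi$.

For rows with $|g_a|\le1$, use $ss'|g_a|\le s^2+s'^2g_a^2$. There are at most $\Xi$ other rows, and for these use (C.4). This gives
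$$|y^\top zy'|\le s^2|A|+s'^2\Xi+s'^2(\Xi+|B|),$$
which is (C.7) for such vectors. For general vectors, expand the absolute values of the entries in $O(L)$ binary digits. By (C.4), the remainder contributes $O(1)$.

Next, fix $z$ and suppose that the event $\{\varepsilon^\top z\varepsilon'>u\}$ has probability at least $e^{-x}$ over the signs. Condition on this event and put
$$y_a=\mathbb E[\varepsilon_a\mid\varepsilon_{<a}],\qquad y_b'=\mathbb E[\varepsilon'_b\mid\varepsilon,\varepsilon'_{<b}].$$
The chain rule and Pinsker's inequality give $\mathbb E\|y\|^2+\mathbb E\|y'\|^2\le2x$. The coordinates of $\varepsilon-y$ are orthogonal, with second moments at most one. Therefore, by (C.6) and (C.7),
$$u<\mathbb E\,\varepsilon^\top zy'\le\mathbb E\,y^\top zy'+\|z\|\sqrt{2x}\le L^Cx.$$

It follows that $\mathbb P(|\varepsilon^\top z\varepsilon'|>L^Cx)\le Ce^{-x}$ for all $x\ge1$. Together with (C.2), this proves (C.1). ∎

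## Appendix D. Proofs of lemmas

### D.1. Proof of Lemma A.1

Let $f$ take values in a Hilbert space. It may be random, provided it is independent of the Poisson points $U_i$ of $I=[\alpha,\beta]$. Put
$$x_i(f)=f(U_i)\mathbf 1\{U_i\in I\},\qquad y_i(f)=n\int_{I_i}f.$$
Then $x_i-y_i$ is the integral of $f$ over the $i$th bin against the compensated Poisson process. Consequently,
$$x_i-y_i\ \text{are martingale differences},\qquad\mathbb E(x_i-y_i)^{\otimes2}=\mathbb Ex_i^{\otimes2}.\tag{D.1}$$
In particular, $\mathbb E\|y_i\|^2\le4\mathbb E\|x_i\|^2$. Concatenating over a frame, we get
$$\mathbb Ex^{\otimes2}\preceq2\,\mathbb Ey^{\otimes2}+2\operatorname{diag}(\mathbb Ex_i^{\otimes2}).\tag{D.2}$$

Let $\bar f$ be constant on the cells of a grid with sides at least $1/n$, and put $\eta=1/(2n)$. Call $u$ *good* if $[u,u+\eta]$ lies in $I$ and in a single cell. With fixed positive probability, the next gap lies in $[\eta/2,\eta]$. Hence
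$$\mathbb E[x_i(\bar f)^{\otimes2};\,U_i\text{ good}]\preceq C\,\mathbb Ey_{i+1}(\bar f)^{\otimes2}.$$

If $u\in[\alpha+(i+1)\eta,\,\beta-\eta]$ is not good, then $u-\eta$ is good and lies in the same cell. The density of $U_i$ at $u$ is at most $e$ times its density at $u-\eta$. So these points obey the same bound. The remaining points of $I$ have probabilities $p_i$ with $\sum_ip_i\le C$.

Write $f=\bar f+(f-\bar f)$ and use (F2). This gives $\mathbb Ex_i(f)^{\otimes2}\preceq C\,\mathbb Ey_{i+1}(f)^{\otimes2}+R_i$, where $R_i\succeq0$ and
$$\operatorname{tr}R_i\le C\Big(\mathbb E\|x_i(f-\bar f)\|^2+\mathbb E\|x_{i+1}(f-\bar f)\|^2+p_i\sup_u\mathbb E\|\bar f(u)\|^2\Big).$$
Insert this in (D.2) and apply Jensen's inequality:
$$\|\mathbb Ex^{\otimes2}\|\le C\|\mathbb Ey^{\otimes2}\|+C\Big(n\int\big(\mathbb E\|f(u)-\bar f(u)\|^2\big)^2du\Big)^{1/2}+C\sqrt{\#\mathcal I}\,\sup_u\mathbb E\|\bar f(u)\|^2.$$

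Take $\bar h$ as in Definition 2.3. By truncation we may assume $|\bar h|\le\kappa$. Apply the last inequality twice, with $\bar f$ defined from $\bar h$ as $f$ is from $h$.

- On the rows, take $f(u)=(n^{-1/2}h(u,V_{J,j}))_j$.
- On the columns, take $f(v)=(\sqrt n\int_{I_i}h(u,v)\,du)_{I,i}$.

In both applications the middle term is at most $C\sqrt n\,\|h-\bar h\|_4^2$. The last term is at most $C|J|\sqrt{\#\mathcal I}$ in the first and $C$ in the second. ∎

### D.2. Proof of Lemma A.2

Draw $\pi$ with probability proportional to $\prod_iA_{i\pi(i)}$. Then $\log\operatorname{per}A$ is the entropy of $\pi$ plus $\mathbb E\sum_i\log A_{i\pi(i)}$. Reveal the rows in a uniformly random order. The chain rule and the Gibbs inequality give
$$\log\operatorname{per}A\le\sum_i\mathbb E\log\sum_{j\text{ not used before row }i}A_{ij}.$$
The number $s$ of rows after row $i$ is uniform on $\{0,\dots,n-1\}$. Given $\pi$ and $s$, the inner sum has mean at most $2+sn\bar A_i/(n-1)\le(s+5)\bar A_i$. Jensen's inequality gives $\operatorname{per}A\le\frac{(n+4)!}{4!}\prod_i\bar A_i$. ∎

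### D.3. Proof of Lemma A.3

We use two classical inequalities.

- For Hilbert-valued martingale differences and $p\ge2$, we have $\|\sum d_i\|_p\le(p-1)\|(\sum\|d_i\|^2)^{1/2}\|_p$ [7].
- If adapted variables $a_i\ge0$ satisfy $\mathbb E[\sum_{j\ge i}a_j\mid\mathcal F_i]\le\mathbb E[Z\mid\mathcal F_i]$ for all $i$, then $\|\sum a_i\|_p\le p\|Z\|_p$ for $p\ge1$ [14].

Suppose that $S_0=0,S_1,\dots$ is adapted and Hilbert-valued, with limit $S$. Suppose that a random variable $Y$ satisfies $\|S_i-S_{i-1}\|\le Y$ and $\mathbb E[\|S-S_i\|^2\mid\mathcal F_i]\le Y^2$ for all $i$. Apply the two inequalities to the martingale $\mathbb E[S\mid\mathcal F_i]$, with $Z=10Y^2$. They give
$$\|S\|_p\le Cp^{3/2}\|Y\|_p.\tag{D.3}$$

Let $\theta_J'$ be an independent copy of $\theta_J$, and put $Q=\langle\theta_J,\theta_J'\rangle$. By (F1), it suffices to show $\|Q\|_4\le L^C$.

Reveal the row bins of the two copies together, one index at a time. Pass to the next interval when either copy exhausts the current one. Reveal the columns in the same way. Let $Q_{ij}$ be the part of $Q$ whose row is unrevealed after $i$ row steps and whose column is unrevealed after $j$ column steps.

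Split $Q_{ij}$ between the current row interval and the later ones. The Markov property, (F1) and (A.2) give $\mathbb E[Q_{ij}^2\mid\text{revealed bins}]\le4$.

Let $\zeta_1,\zeta_2$ be $n$ times the longest row bin and the longest column bin, over both copies. A single row contributes at most $\kappa^2\zeta_1^2\zeta_2$ to $Q$, and a single column at most $\kappa^2\zeta_1\zeta_2^2$. Put
$$b_i^2=\mathbb E[Q_{i0}^2\mid\text{first }i\text{ row steps, all columns}].$$

Condition on the first $i$ row steps. Apply (D.3) along the columns to $Q_{i0}-Q_{ij}$, regarded as an element of $L^2$ of the future rows. We may take $Y=2+CL\zeta_2^2$. With $p=\lceil4L\rceil$, the conditional $L^p$ norm of $b_i$ is at most $L^C$.

The expected number of row steps is at most $Cn$, so $\|\max_ib_i\|_4\le(Cn)^{1/p}L^C\le L^C$. Finally, fix the columns and apply (D.3) along the rows, with $p=4$ and $Y=\max_ib_i+\kappa^2\zeta_1^2\zeta_2$. ∎

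### D.4. Proof of Lemma C.1

A thin family splits into at most $2\ell^2$ families with disjoint shadows. By (F1), $\Gamma^*$ is the $L^2$ norm of the inner product of two independent copies of the table. It is therefore subadditive over sets of rows or columns. So we may assume that the shadows of $\mathcal F$ are disjoint. Their intersections with $[0,1]$ form a frame $\mathcal I$ with at most $k=\#\mathcal F$ intervals.

Unless some gap is truncated, the table along the runs is a subtable of the point table on their shadows. Hence $\Gamma^*(\mathcal F,G)\le\Gamma_n^\circ(\mathcal I,J)+C$, where $J$ is the shadow of $G$ intersected with $[0,1]$.

Call a run $G$ *large* if $\Gamma^*(\mathcal F,G)>t_1:=t+C$. Take $C\ge2\kappa^2$, so that no run of length one is large. By (H$_t$), at most $2k$ large runs can have pairwise disjoint shadows. Since shadows are compact intervals, some set $S$ of at most $2k$ points meets the shadow of every large run.

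Let $v'$ be the random midpoint of the run $(v,m)$. Subadditivity and convexity of the norm give
$$\Gamma^*(\mathcal F,(v,m))\le\Gamma^*(\mathcal F,(v,m/2))+\mathbb E\,\Gamma^*(\mathcal F,(v',m/2)).$$
By induction, $\Gamma^*(\mathcal F,G)\le t_1(1+\mathbb EH_G)$, where $H_G$ counts the large dyadic subruns of $G$, including $G$ itself.

A large subrun of length $m'$ starts in $[s-m'\ell/n,\,s]$ for some $s\in S$ in the shadow of $G$. Successive starting values advance by at most $m'\ell/n$, and by at least $m'/(2n)$ on average. By Wald's identity, the expected number of them in this interval is at most $4\ell$. Therefore
$$\mathbb EH_G\le4\ell(P+1)\,\#(S\cap\text{shadow of }G).$$
Sum over $G\in\mathcal G$. Each point of $S$ lies in at most $2\ell^2$ shadows, which proves the lemma. ∎

### D.5. Proof of Lemma C.2

Let $g_G$ be the conditional expectation in the statement. Put
$$X_j=\sum_{|G|=2^j}\min\{1,g_G\},\qquad X_{-1}=\sum_bf_b.$$
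For $|G|=2^j$, let $Y_G\in[0,2]$ be the contribution of $G$ to $X_{j-1}$. Its conditional expectation, given the past before $G$, is at most $g_G$.

Take $\lambda=1/(2s+2)$. Then $e^{\lambda Y_G}\le1+\lambda(1+2\lambda)Y_G$, so
$$\mathbb E\exp\Big\{\lambda\sum_{|G|=2^j,\ G\text{ not heavy}}\big(Y_G-(1+2\lambda)g_G\big)\Big\}\le1.$$
Let $H_j$ count the heavy intervals of size $2^j$. With probability at least $1-e^{-y}$,
$$X_{j-1}\le(1+2\lambda)X_j+H_j+y/\lambda.$$
Iterate over $j=0,\dots,s$, using $X_s\le1$ and $(1+2\lambda)^{s+1}\le e$. ∎
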